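# Algebraic K-theory of Fréchet algebras stabilized by smoothing operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas and Thom proved that, after stabilization by a Fréchet operator ideal, algebraic and topological K-theory differ by algebraic cyclic homology over $\mathbb Q$. We prove that for Fréchet algebras it suffices to stabilize by the algebra $\mathfrak K$ of rapidly decreasing matrices. For a unital nuclear Fréchet algebra $L$ we then compute the obstruction: it is the *continuous* cyclic homology of $L$. Thus $K_*(L\hat\otimes\mathfrak K)$ is Karoubi's multiplicative K-theory of $L$. In particular we determine all algebraic K-groups of $\mathfrak K$ and of the intersection of the Schatten ideals.

## 1. Introduction

A *Fréchet algebra* is a complete metrizable locally convex $\mathbb C$-algebra with continuous multiplication. We assume neither a unit nor submultiplicative seminorms.

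We write $K$ for nonconnective algebraic K-theory. Hochschild, cyclic, negative cyclic and periodic cyclic homology $HH,HC,HN,HP$ are formed with algebraic tensor products over $\mathbb Q$. Their continuous versions, formed with the completed projective tensor product $\hat\otimes$ over $\mathbb C$, are written $HH^{\rm top}$, and so on. Diffeotopy K-theory is
$$KD(A)=|K(C^\infty(\Delta^\bullet,A))|.$$

### Previous results

Building on work of Suslin–Wodzicki [SW], Wodzicki [Wo] and Cuntz–Thom [CuT], Cortiñas and Thom proved the following [CT, Theorems 6.2.1 and 6.3.1]. If $L$ is locally convex, $\mathcal J$ is a Fréchet operator ideal and $A=L\hat\otimes\mathcal J$, then $KD_*(A)$ is 2-periodic and there is an exact sequence
$$\cdots\to KD_{n+1}(A)\to HC_{n-1}(A)\to K_n(A)\to KD_n(A)\to HC_{n-2}(A)\to\cdots.\tag{1}$$
They also proved a version for all Schatten ideals $\mathcal L_p$, $p>0$. Abadie and Cortiñas treated smaller algebras built from $\ell^p$-type sequence ideals [AC, Co3]. Inassaridze extended the cases in which algebraic and topological K-theory agree [In].

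To my knowledge, two limitations have remained.

1. Every stabilization used for (1) contains an operator with singular values $n^{-d}$ for some $d$. This excludes $\mathfrak K$, the standard stabilization for Fréchet algebras [Ph]. Tapia [Ta] addressed the comparison for $\mathfrak K$ in negative degrees, but Cuntz and Thom report that they could not verify his arguments [CuT, §1]. We do not use [Ta].
2. The obstruction $HC_*(A)$ is the homology of an uncountable algebra regarded as a discrete $\mathbb Q$-algebra. Even for $L=\mathbb C$, it has been computed only when it vanishes or in its lowest nonzero degrees [Wo, CT, Co3].

### New results

Put $K^{\rm top}(L)=KD(L\hat\otimes\mathfrak K)$. This theory is 2-periodic [Co2, §8].

**Theorem A.** *For every Fréchet algebra $L$, with $A=L\hat\otimes\mathfrak K$, there is a natural homotopy cartesian square*
$$\begin{array}{ccc}K(A)&\to&K^{\rm top}(L)\\ \downarrow&&\downarrow\\ HN(A)&\to&HP(A).\end{array}$$
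*Hence (1) is exact for $A$, and $K_n(A)=K_n^{\rm top}(L)$ for $n\le0$.*

For Fréchet $L$ this is stronger than the Cortiñas–Thom sequence, which follows by passing to a retract (§3.5). It fails for general locally convex algebras (§6).

**Theorem B.** *If $L$ is a unital nuclear Fréchet algebra, the trace induces an isomorphism*
$$HH_*(L\hat\otimes\mathfrak K)\cong HH^{\rm top}_*(L),$$
*and likewise for $HC$, $HN$ and $HP$.*

The left side uses no topology, and not even $\mathbb C$-linearity. Together the two theorems give the main result.

**Theorem C.** *If $L$ is a unital nuclear Fréchet algebra, the Chern character gives an equivalence*
$$K(L\hat\otimes\mathfrak K)\simeq K^{\rm top}(L)\times_{HP^{\rm top}(L)}HN^{\rm top}(L).$$
*In particular there is a natural exact sequence, for $n\in\mathbb Z$,*
$$\cdots\to K^{\rm top}_{n+1}(L)\to HC^{\rm top}_{n-1}(L)\to K_n(L\hat\otimes\mathfrak K)\to K^{\rm top}_n(L)\to HC^{\rm top}_{n-2}(L)\to\cdots.$$

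The homotopy pullback is the nonconnective form of Karoubi's multiplicative K-theory [Ka]. For smooth functions on a closed manifold, for example, the obstruction is now Connes' group $HC_n^{\rm top}=\Omega^n/d\Omega^{n-1}\oplus H^{n-2}\oplus H^{n-4}\oplus\cdots$.

**Corollary D.** *Let $\mathcal S=\bigcap_{p>0}\mathcal L_p$. Then*
$$K_n(\mathfrak K)\cong K_n(\mathcal S)\cong\begin{cases}\mathbb C/\mathbb Z& n>0\text{ odd},\\ \mathbb Z& n\le0\text{ even},\\ 0&\text{otherwise.}\end{cases}$$

These are the Deligne K-groups of a point. Clausen and Scholze conjecture an answer of this form for their categories of nuclear modules, which they relate to $\mathcal S$ and to a smaller "gaseous" operator ideal; see [Cl] and [Ji, §3.5]. We do not treat the gaseous ideal.

### Sources of ideas

The dyadic argument in §3.2 adapts the homotopy invariance proof in [CMR]. Reindexing in §3.3 is a standard device for sequence algebras in operator theory. Deducing continuity from compatibility with products is in the spirit of Efimov [Ef]. Flatness of operator ideals goes back to Wodzicki [Wo]. The use of the Breen–Deligne resolution in §4.2, including the doubling argument for the circle, follows Clausen and Scholze [Sc].

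## 2. Conventions and quoted results

All our homology theories are functors to spectra. They are extended to nonunital algebras using $A^+=A\oplus\mathbb Q$. There are natural fibre sequences [CT, §2]
$$K^{\inf}\to K\to HN,\qquad \Sigma HC\to HN\to HP.\tag{2}$$
We use the following results.

**(Q1)** On $\mathbb Q$-algebras, $K^{\inf}$ and $HP$ send extensions to fibre sequences, vanish on nilpotent algebras, and invert both corner embeddings $A\to M_2A$. For unital $R$ and $\epsilon^2=0$, there is a natural isomorphism $K_{n+1}(R[\epsilon],\epsilon)\cong HC_n(R[\epsilon],\epsilon)$ [Go, CQ, Co1].

**(Q2)** Nonconnective K-theory commutes with products of additive categories (Carlsson; see [KW, Theorem 1.2]).

**(Q3)** A $\mathbb Q$-algebra $A$ is *H-unital* if $A\otimes^{\mathbf L}_{A^+}A\simeq A$. This holds if every finite family in $A$ can be written $a_i=b_icd$ with $b_i,c,d\in A$, where $c$ and $cd$ have the same left annihilator. H-unital algebras satisfy excision in K-theory [SW]. An operator ideal equal to its square is H-unital [CT, Theorem 8.2.1].

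**(Q4)** $KD$ is diffeotopy invariant and excisive for extensions with a continuous linear section. Also $|HC(C^\infty(\Delta^\bullet,A))|\simeq0$ for every locally convex algebra $A$ [CT, §4.1].

**(Q5)** (Breen–Deligne; [Sc, Theorem 4.5].) Abelian groups $U$ have a functorial resolution $\cdots\to\mathbb Z[U]\to U$ in which each term is a finite sum of functors $\mathbb Z[U^r]$.

**(Q6)** (Kōmura–Kōmura; [MV, §29].) Every nuclear Fréchet space is a closed subspace of $s^{\mathbb N}$, where $s$ is the space of rapidly decreasing sequences.

For unital $\mathbb Q$-algebras $R,S$ and bimodules ${}_RX_S$, ${}_SY_R$, there is a natural equivalence
$$HH(R,X\otimes_S^{\mathbf L}Y)\simeq HH(S,Y\otimes_R^{\mathbf L}X).\tag{3}$$
Indeed, both sides are computed by the double complex $X\otimes S^{\otimes p}\otimes Y\otimes R^{\otimes q}$.

Let $\mathbb N=\{1,2,\dots\}$. The letter $\rho$ always denotes a continuous seminorm. For a Fréchet space $F$, let $s(F)=s\hat\otimes F$ be the space of rapidly decreasing sequences in $F$.

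Ordering pairs by their product gives a bijection $\langle\,,\rangle:\mathbb N^2\to\mathbb N$ with
$$ij\le\langle i,j\rangle\le ij(1+\log ij).\tag{4}$$
We use it to regard rapidly decreasing double sequences as rapidly decreasing sequences.

**Lemma 2.1.** *Given countably many rapidly decreasing scalar sequences, there is a positive rapidly decreasing sequence $\delta$ such that each of them is $O(\delta_n^3)$. One can arrange that $\delta_1=1$ and $\delta_n/\delta_{n+1}\in\{1,2\}$.*

*Proof.* Take $\delta_n=n^{-l(n)}$, with $l(n)\to\infty$ slowly enough. Replace $\delta_n$ by $\sup_k2^{-\max(n-k,0)}\delta_k$. This is still rapidly decreasing, and its successive ratios lie in $[1,2]$. Round up to integral powers of $2$ and rescale. ∎

## 3. Proof of Theorem A

Throughout this section $E$ is $K^{\inf}$ or $HP$. We prove that $L\mapsto E(L\hat\otimes\mathfrak K)$ is diffeotopy invariant. We first treat matrices with a finite order of decay, and then pass to the limit.

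We use two formal consequences of (Q1).

* A sum of mutually orthogonal homomorphisms induces the sum of the induced maps on $E_*$. This holds because $E$ preserves finite products.
* Suppose $A$ is an ideal in a unital algebra containing $v,w$ with $wv=1$. Then $a\mapsto vaw$ induces the identity on $E_*(A)$. Indeed, the endomorphism $a\mapsto{\rm diag}(v,1)\,a\,{\rm diag}(w,1)$ of $M_2A$ fixes one corner and restricts to the given map on the other.

Both arguments also apply to functors on diagrams of algebras which are excisive and invert the corner embeddings.

### 3.1. A tower of stabilizations

Let $B$ be a Fréchet algebra and $m\in\mathbb N\cup\{\infty\}$. Let $\mathfrak K_m(B)=B\hat\otimes\mathfrak K_m$ be the Fréchet algebra of matrices over $B$ with
$$\sum_{i,j}\rho(a_{ij})(ij)^r<\infty\qquad\text{for all }\rho\text{ and all }r<m.$$
Put $A_m=\mathfrak K_m(L)$. Then $A_\infty=L\hat\otimes\mathfrak K$ is dense in each $A_m$, and its topology is generated by the seminorms of the $A_m$ with $m<\infty$.

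Send entry $(i,i')$ of block $(k,k')$ to position $(\langle i,k\rangle,\langle i',k'\rangle)$. By (4), this defines compatible isomorphisms
$$\mu:\mathfrak K_m(A_m)\to A_m.$$

Let $\Gamma$ be the space of scalar matrices $T$ with
$$\sup_j\ j^{-r'}\sum_i i^r(|T_{ij}|+|T_{ji}|)<\infty\qquad\text{for all }0\le r<r'.$$
The condition says that $T$ and its transpose are bounded from $\ell^1(n^{r'})$ to $\ell^1(n^r)$. Hence $\Gamma$ is a unital Fréchet algebra. It acts continuously by multipliers on every $\mathfrak K_m(B)$.

Call an injection $f:\mathbb N\to\mathbb N$ *tame* if $f(n)=n^{1+o(1)}$. Its matrix $v_f$ lies in $\Gamma$, and $v_f^tv_f=1$. So ${\rm Ad}_f(a)=v_fav_f^t$ induces the identity on $E_*(\mathfrak K_m(B))$. The following injections are tame:
$$n\mapsto2n,\qquad n\mapsto2n+1,\qquad f_0:i\mapsto\langle i,1\rangle,\qquad f_1:\langle i,k\rangle\mapsto\langle i,k+1\rangle.$$

### 3.2. Finite order of decay

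**Lemma 3.1.** *For $m<\infty$, the functor $L\mapsto E(\mathfrak K_m(L))$ is diffeotopy invariant.*

*Proof.* Recall the formalism of quasihomomorphisms [CuT, §3]. Suppose homomorphisms $\alpha,\beta:C\to D$ agree modulo an ideal $J$. Then $(\alpha,\beta)$ and $(\beta,\beta)$ map $C$ to $D\times_{D/J}D$, a split extension of $D$ by $J$. The difference of the induced maps is a map $[\alpha,\beta]:E_*(C)\to E_*(J)$. It is natural and additive for orthogonal sums, and $[\alpha,\beta]=[\alpha,\gamma]+[\gamma,\beta]$.

Put $B=A_m$. Let $J_l\subset\ell^\infty(B)$ be the ideal of sequences with $\rho(x_n)=O(n^{-l})$ for all $\rho$. Since $J_1/J_l$ is nilpotent, we obtain a map
$$\theta:E_*(J_1)\cong E_*(J_{2m+1})\xrightarrow{\rm diag}E_*(\mathfrak K_m(B))\xrightarrow{\mu}E_*(B).$$
Let $\iota:B\to J_l$ be the inclusion of the first entry. Let $u_0,u_1$ be the endomorphisms of $\ell^\infty(B)$ which move entry $n$ to position $2n$, respectively $2n+1$, and put zeros elsewhere. By tameness, $\theta\iota_*={\rm id}$ and $\theta u_{0*}=\theta u_{1*}=\theta$.

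Enumerate the dyadic intervals so that $I_1=[0,1]$ and $I_{2n},I_{2n+1}$ are the left and right halves of $I_n$. Define
$$\alpha,\beta,\gamma:C^\infty([0,1],B)\to\ell^\infty(B)$$
by evaluating at the left endpoints, right endpoints and midpoints of the $I_n$. Since $|I_n|\le2/n$, these homomorphisms agree modulo $J_1$. There are orthogonal decompositions
$$\alpha=\iota\,{\rm ev}_0+u_0\alpha+u_1\gamma,\qquad \beta=\iota\,{\rm ev}_1+u_0\gamma+u_1\beta.$$
Therefore
$$\theta[\alpha,\beta]={\rm ev}_{0*}-{\rm ev}_{1*}+\theta[\alpha,\gamma]+\theta[\gamma,\beta],$$
and so ${\rm ev}_{0*}={\rm ev}_{1*}$. Since $C^\infty([0,1],B)=\mathfrak K_m(C^\infty([0,1],L))$, the lemma follows. ∎

### 3.3. Continuity for asymptotic algebras

Call a sequence $(b_k)$ in a Fréchet algebra $B$ *slow* if $\rho(b_k)=O(k^\varepsilon)$ for all $\rho$ and all $\varepsilon>0$. Slow sequences form an algebra ${\rm sl}(B)$, in which $s(B)$ is an ideal. Put $Q(B)={\rm sl}(B)/s(B)$.

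**Lemma 3.2.** *The map $E(Q(A_\infty))\to\operatorname{holim}_{m<\infty}E(Q(A_m))$ is an equivalence.*

*Proof.* Put $B_m=A_m\rtimes\Gamma$ and $Q_m=Q(B_m)=Q(A_m)\rtimes Q(\Gamma)$. By excision we may replace $Q(A_m)$ by the unital algebra $Q_m$.

It suffices to prove the statement for $K$ and $HH$ in place of $E$. Indeed, $HN$ and $HP$ are product totalizations of mixed complexes. They commute with products and cones, and preserve quasi-isomorphisms of bounded below mixed complexes. So the statement for $HH$ implies it for $HN$ and $HP$, and then (2) gives it for $K^{\inf}$.

Let $T$ be $K_n$ or $HH_n$. By the Milnor sequence, it is enough to prove exactness of the complex
$$\mathcal D(Q_\bullet):\quad 0\to T(Q_\infty)\to\prod_{j<\infty}T(Q_j)\xrightarrow{1-\rm shift}\prod_{j<\infty}T(Q_j)\to0.$$

*Step 1: products.* The functor $T$ commutes with products of unital algebras $R_m$ that receive a unital homomorphism from $\Gamma$.

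To see this, note that the injections $n\mapsto2n$ and $n\mapsto 2n+1$ make $R_m^2$ a direct summand of $R_m$. So every finitely generated projective $R_m$-module is a summand of $R_m$. Hence ${\rm Proj}(\prod R_m)\simeq\prod{\rm Proj}(R_m)$, and (Q2) gives the claim for $K_n$.

The part of $HC_n(R[\epsilon])$ of weight one in $\epsilon$ is $HH_n(R)$. By (Q1), $HH_n(R)$ is therefore a natural retract of $K_{n+1}(R[\epsilon])$. This gives the claim for $HH_n$.

*Step 2: reduced products.* For $j\le\infty$ put
$$P_j=\operatorname{colim}_{m_0}\prod_{m_0\le m<\infty}Q_{\min(j,m)}.$$
The diagonal maps embed the diagram $Q_\bullet$ in the diagram $P_\bullet$. Since $T$ also commutes with filtered colimits,
$$T(P_j)=\prod_mT(Q_{\min(j,m)})\Big/\bigoplus_mT(Q_{\min(j,m)}).$$
It follows that $\mathcal D(Q_\bullet)\to\mathcal D(P_\bullet)$ is zero on homology at each of the three terms:

* An element of $T(Q_\infty)$ that vanishes in every $T(Q_m)$ vanishes in $T(P_\infty)$.
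* A compatible family $(x_j)$ becomes the image of $(x_m)_m\in T(P_\infty)$.
* An arbitrary family $(y_j)$ becomes the image of the family $x_j=(\sum_{j\le l<m}y_l|_j)_m\in T(P_j)$. Here $y_l|_j$ is the image of $y_l$ in $T(Q_j)$.

*Step 3: reindexing.* Let $C_\bullet\subset P_\bullet$ be a subdiagram of countable unital $\mathbb Q$-subalgebras. We construct a morphism $r:C_\bullet\to Q_\bullet$ that is the identity on $C_\bullet\cap Q_\bullet$.

Represent each $c\in C_j$ by an array $(c^m_k)$ such that $(c^m_k)_k$ is slow in $B_{\min(j,m)}$. By density we may take all $c^m_k$ in $B_\infty$. If $c\in Q_j$, use one sequence representing $c$ for all $m$. We shall put
$$r(c)=(c_k^{m(k)})_k$$
for a suitable function $m(k)\to\infty$.

Consider the following error arrays $e$ at level $j$:
$$(c+c')^m_k-c^m_k-c'^m_k,\qquad (cc')^m_k-c^m_kc'^m_k,\qquad \bar c^{\,m}_k-c^m_k.$$
In the first two, $c,c'\in C_j$. In the third, $c\in C_{j'}$ for some $j'>j$, and $\bar c$ is its image in $C_j$.

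Let $\rho$ run through a countable fundamental system of seminorms of $B_j$, and let $l\in\mathbb N$. As $j$, $c\in C_j$ and $e$ vary, we obtain countably many arrays
$$k^{-1/l}\rho(c^m_k),\qquad k^l\rho(e^m_k).$$
Call them $t_1(m,k),t_2(m,k),\dots$. For each $a$ and all sufficiently large $m$, we have $t_a(m,k)\to0$ as $k\to\infty$. When $j=\infty$, this uses that each seminorm of $B_\infty$ is continuous for the topology of $B_m$ once $m$ is large.

Choose $k_1<k_2<\cdots$ so that $t_a(m,k)\le1$ whenever $k\ge k_m$, $a\le m$ and $t_a(m,\cdot)\to0$. Put $m(k)=m$ for $k_m\le k<k_{m+1}$. Then $t_a(m(k),k)$ is bounded in $k$ for every $a$. So each $r(c)$ is slow and every error becomes rapidly decreasing. Thus $r$ is a morphism of diagrams with the required property.

*Step 4: conclusion.* Let $z$ be a cycle of $\mathcal D(Q_\bullet)$. By Step 2 it bounds in $\mathcal D(P_\bullet)$. This involves countably many elements and relations, and $T$ commutes with filtered colimits. So for some countable subdiagram $C_\bullet$, the cycle $z$ comes from a cycle of $\mathcal D(C_\bullet\cap Q_\bullet)$ that bounds in $\mathcal D(C_\bullet)$. Applying $r$ shows that $z$ is a boundary. ∎

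### 3.4. Continuity for the tower

**Proposition 3.3.** *The map $E(A_\infty)\to\operatorname{holim}_{m<\infty}E(A_m)$ is an equivalence.*

*Proof.* For a diagram $D_\bullet$ of algebras indexed by $\mathbb N\cup\{\infty\}$, put
$$G(D_\bullet)=\pi_*\operatorname{fib}\big(E(D_\infty)\to\operatorname{holim}_{m<\infty}E(D_m)\big).$$
This functor is excisive and inverts the corner embeddings. By Lemma 3.2, the map $G(s(A_\bullet))\to G({\rm sl}(A_\bullet))$ is an isomorphism.

Let $x\in G(A_\bullet)$. Map $x$ to $G({\rm sl}(A_\bullet))$ by the inclusion of constant sequences, and let $y\in G(s(A_\bullet))$ be the unique preimage. The shift $(\sigma a)_k=a_{k+1}$ and the first coordinate ${\rm pr}_1$ are defined on both ${\rm sl}$ and $s$. Since $\sigma$ fixes constant sequences,
$$\sigma_*y=y,\qquad{\rm pr}_{1*}y=x.$$

Consider the block sum $\tau=\mu\circ{\rm diag}:s(A_\bullet)\to A_\bullet$. It has the orthogonal decomposition
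$$\tau={\rm Ad}_{f_0}\circ{\rm pr}_1+{\rm Ad}_{f_1}\circ\tau\circ\sigma.$$
Hence $\tau_*y=x+\tau_*y$, and $x=0$. ∎

### 3.5. End of the proof

By Lemma 3.1, the inclusion $L\to C^\infty(\Delta^n,L)$ induces an equivalence on $E(\mathfrak K_m(-))$ for $m<\infty$. By Proposition 3.3 the same holds for $m=\infty$.

Put $A=L\hat\otimes\mathfrak K$ and $A^\bullet=C^\infty(\Delta^\bullet,A)$. We have shown that
$$K^{\inf}(A)\simeq|K^{\inf}(A^\bullet)|,\qquad HP(A)\simeq|HP(A^\bullet)|.$$
By (2), the first equivalence says that the square
$$\begin{array}{ccc}K(A)&\to&|K(A^\bullet)|\\ \downarrow&&\downarrow\\ HN(A)&\to&|HN(A^\bullet)|\end{array}$$
is homotopy cartesian. By (2), (Q4) and the second equivalence, $|HN(A^\bullet)|\simeq|HP(A^\bullet)|\simeq HP(A)$. The horizontal fibres are therefore $\Sigma HC(A)$, which gives (1). The last assertion of Theorem A holds because $HC$ vanishes in negative degrees. ∎

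To recover the Cortiñas–Thom sequence for Fréchet $L$, let $\mathcal J$ be a Fréchet operator ideal. The tensor product of operators gives maps $\mathcal J\to\mathcal J\hat\otimes\mathfrak K\to\mathcal J$ whose composite is conjugation by an isometry [CT, §5.1]. So $E_*(L\hat\otimes\mathcal J)$ is a natural retract of $E_*(L\hat\otimes\mathcal J\hat\otimes\mathfrak K)$. It is therefore diffeotopy invariant, and the argument above applies.

## 4. Proof of Theorem B

Put $R=\mathfrak K^+$. The main step is to show that $HH(R,\mathfrak K(V))\simeq V$ for every nuclear Fréchet space $V$, where $\mathfrak K(V)=V\hat\otimes\mathfrak K$. We use (3) to transfer this computation to a monoid algebra.

### 4.1. Tensor products over $R$ are complete

Matrix multiplication makes $s(F)$ a right $R$-module, by viewing sequences as rows, or a left $R$-module, by viewing them as columns.

**Lemma 4.1.** *Let $F,G$ be Fréchet spaces.*

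1. *The $R$-module $s(G)$ is flat.*
2. *If $G$ is nuclear, then $x\otimes y\mapsto\sum_nx_n\otimes y_n$ is an isomorphism $s(G)\otimes_Rs(F)\to G\hat\otimes F$.*

*Proof.* Regard $x\in s(G)^d$ as a continuous operator $(\ell^2)^d\to G$. By Lemma 2.1 we can write $x=x'\delta^2$, with $x'\in s(G)^d$ and $\delta$ a positive rapidly decreasing diagonal matrix. Note that $\delta T\delta\in M_d(\mathfrak K)$ for every bounded operator $T$ on $(\ell^2)^d$.

(1) Suppose $xa=0$ for a column $a\in R^d$. Let $p$ be the orthogonal projection onto the closure of the range of $\delta a$. Then $x'\delta p=0$. With $b=\delta(1-p)\delta$, we get $x=x'b$ and $ba=0$. This is the equational criterion for flatness. The left module case follows by transposition.

(2) *Injectivity.* Write an element of the kernel as $x\otimes y$, with $x\in s(G)^d$ and $y\in s(F)^d$. Factor $x=x'\delta^2$ and $y=\delta^2y'$. Let $p$ be the orthogonal projection onto the closed span of the vectors $\varphi(y)\in(\ell^2)^d$, where $\varphi$ runs through the continuous functionals on $F$. Then $xp=0$.

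Put $b=\delta^2p\delta^2$. Then $x'b=0$, and applying the functionals $\varphi$ shows that $by'=\delta^2y$. Hence
$$x\otimes y=x'\otimes by'=x'b\otimes y'=0.$$

*Surjectivity.* We first show that every bounded sequence $(g_i)$ in $G$ has the form $g_i=\sum_nx_nc_{ni}$, with $x\in s(G)$ and $|c_{ni}|\le1$.

For $s^{\mathbb N}$ this is elementary. Multiply each standard basis vector by the supremum of the moduli of the corresponding coordinates of the $g_i$, and enumerate these vectors using (4). In general embed $G$ in $s^{\mathbb N}$ by (Q6), and obtain such an $x=x'\delta^2\in s(s^{\mathbb N})$. Let $p$ be the orthogonal projection of $\ell^2$ onto the closed subspace $x'^{-1}(G)$. Then $x'p\delta^2$ lies in $s(G)$ and has the required property.

Now every element of $G\hat\otimes F$ is a sum $\sum\lambda_ig_i\otimes f_i$, with $\lambda\in\ell^1$ and $(g_i)$, $(f_i)$ bounded. It therefore equals $\sum x_n\otimes w_n$, with $x\in s(G)$ and $(w_n)$ bounded. Writing $x=x'\delta^2$, this is the image of $x'\otimes\delta^2w$. ∎

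### 4.2. A monoid algebra

Let $\Pi$ be the monoid of maps $\mathbb N\to\mathbb N$ of at most polynomial growth, and put $\Lambda=\mathbb Q[\Pi]$. For $f\in\Pi$, let $f_*$ be the matrix with $f_*e_i=e_{f(i)}$. Then $s(F)$ is a left $\Lambda$-module, with
$$(f_*v)_k=\sum_{f(j)=k}v_j.$$

Let $U$ be one of the groups $\mathbb Z$, $\mathbb R$, $\mathbb T=\mathbb R/\mathbb Z$, or the space $s_{\mathbb R}$ of real rapidly decreasing sequences. Give $U$ its usual bounded sets; all subsets of $\mathbb T$ are bounded. The monoid $\Pi$ acts on the right on the group $\ell^\infty(U)$ of bounded sequences, by $x\mapsto x\circ f$.

**Proposition 4.2.** *For every Fréchet space $F$, the map $x\otimes v\mapsto\sum_jx_j\otimes v_j$ is a quasi-isomorphism*
$$\ell^\infty(s_{\mathbb R})\otimes^{\mathbf L}_\Lambda s(F)\to s_{\mathbb R}\hat\otimes_{\mathbb R}F=s(F).$$

*Proof. Step 1: a flat resolution.* Let $Z=U^r$. Interleaving sequences shows that the permutation module $\mathbb Q[\ell^\infty(Z)]$ is the directed union of its submodules $[x]\Lambda$.

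Given $x$, put $e(i)=\min\{i':x_{i'}=x_i\}$. Then $e\in\Pi$ is idempotent, and $x\circ f=x\circ g$ if and only if $e\circ f=e\circ g$. So $[x]\Lambda\cong e\Lambda$ is projective, and $\mathbb Q[\ell^\infty(Z)]$ is flat.

Moreover $[x]\Lambda\otimes_\Lambda s(F)=e_*s(F)$, and $x$ is injective on the image of $e$. It follows that $\mathbb Q[\ell^\infty(Z)]\otimes_\Lambda s(F)$ is the space
$$\mathcal M(Z;F)=\Big\{\sum_j[x_j]v_j:\ x\in\ell^\infty(Z),\ v\in s(F)\Big\}\subset\ell^1(Z,F).$$
Here $[x_j]$ denotes the point mass at $x_j$.

Apply (Q5) to $\ell^\infty(U)$. This shows that $(\ell^\infty(U)\otimes_{\mathbb Z}\mathbb Q)\otimes^{\mathbf L}_\Lambda s(F)$ is computed by a complex $\mathcal M_\bullet(U;F)$ whose terms are finite sums of spaces $\mathcal M(U^r;F)$. By Yoneda's lemma, each differential is a finite integer combination of pushforwards along integer matrices. In particular it is continuous for the $\ell^1$ topology.

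The functors $\mathbb Z[U^r]$ are projective, again by Yoneda's lemma. So the chain map induced by addition $U^2\to U$ is naturally homotopic to the sum of the chain maps induced by the two projections. The homotopy is also given in each degree by finitely many integer matrices. Thus for bounded homomorphisms $\varphi,\psi:U\to U$ we obtain operators $h(\varphi,\psi)$ with
$$\partial h(\varphi,\psi)+h(\varphi,\psi)\partial=(\varphi+\psi)_*-\varphi_*-\psi_*.\tag{5}$$

We shall form sums $\sum_k\lambda_k\varphi_{k*}z$ and $\sum_k\lambda_kh(\varphi_k,\psi_k)z$. By (4), these lie in $\mathcal M_\bullet$ provided $\lambda$ is rapidly decreasing and the $\varphi_k,\psi_k$ are uniformly bounded on the support of $z$.

*Step 2: $U=\mathbb R$.* Bounded subsets of $\mathbb Z$ are finite. Hence $\mathcal M_\bullet(\mathbb Z;F)$ is the Breen–Deligne resolution of $\mathbb Z$ tensored with $F$, and it resolves $F$.

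The complex $\mathcal M_\bullet(\mathbb T;F)$ is contractible. Indeed, write $[2^k]$ for multiplication by $2^k$ on $\mathbb T$, and put $H=\sum_{k\ge0}2^{-k-1}h([2^k],[2^k])$. By (5),
$$\partial H+H\partial=\sum_{k\ge0}\big(2^{-k-1}[2^{k+1}]_*-2^{-k}[2^k]_*\big)=-{\rm id}.$$
The sequence $0\to\ell^\infty(\mathbb Z)\to\ell^\infty(\mathbb R)\to\ell^\infty(\mathbb T)\to0$ is exact. Therefore $[t]v\mapsto tv$ is a quasi-isomorphism $\mathcal M_\bullet(\mathbb R;F)\to F$, for every $F$.

*Step 3: $U=s_{\mathbb R}$.* The augmentation $\mathcal M_0(s_{\mathbb R};F)\to s(F)$ is onto, because $\sum e_n\otimes w_n=\sum\delta_ne_n\otimes\delta_n^{-1}w_n$ for a suitable $\delta$.

Let $z$ be a cycle of the augmented complex in degree at least $0$. The components $x\in s_{\mathbb R}$ of the points of its support form a bounded set. Choose $\delta$ as in Lemma 2.1, so that the coordinates of all these $x$ satisfy $|x(n)|\le C\delta_n^2$.

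Let $p_n$ be the projection of $s_{\mathbb R}$ onto coordinate $n$, and $q_n$ the projection onto the coordinates $\ge n$. The maps $\delta_n^{-1}p_n$, $\delta_n^{-1}q_n$ and $\delta_n^{-1}q_{n+1}$ are uniformly bounded on the support of $z$. Put $\varepsilon_n=\delta_n/\delta_{n+1}-1\in\{0,1\}$, and define
$$z_n=\delta_n(\delta_n^{-1}q_n)_*z,$$
$$w_n=\delta_n\,h(\delta_n^{-1}p_n,\delta_n^{-1}q_{n+1})z-\varepsilon_n\delta_{n+1}\,h(\delta_n^{-1}q_{n+1},\delta_n^{-1}q_{n+1})z.$$
By (5),
$$\partial w_n=z_n-z_{n+1}-\delta_n(\delta_n^{-1}p_n)_*z.$$
We have $z_1=z$, and $z_n\to0$ in $\ell^1$. Summing over $n$ shows that $z$ is homologous to
$$z'=\sum_n\delta_n(\delta_n^{-1}p_n)_*z.$$

Write $p_n={\rm in}_n\circ{\rm pr}_n$, with ${\rm pr}_n:s_{\mathbb R}\to\mathbb R$ and ${\rm in}_n:\mathbb R\to s_{\mathbb R}$. The sequence
$$\zeta=\big(\delta_n(\delta_n^{-2}{\rm pr}_n)_*z\big)_n$$
is a cycle of $\mathcal M_\bullet(\mathbb R;s(F))$. In degree zero its augmentation is $\delta^{-1}$ times that of $z$, hence zero. By Step 2, applied to the Fréchet space $s(F)$, the cycle $\zeta$ is a boundary.

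The set $\{\delta_ne_n\}$ is bounded in $s_{\mathbb R}$. So $(y_n)_n\mapsto\sum_n(\delta_n{\rm in}_n)_*y_n$ is a chain map $\mathcal M_\bullet(\mathbb R;s(F))\to\mathcal M_\bullet(s_{\mathbb R};F)$. It sends $\zeta$ to $z'$. Hence $z'$, and with it $z$, is a boundary. ∎

### 4.3. The vanishing theorem

**Proposition 4.3.** *Let $V$ be a nuclear Fréchet space. Then $HH_n(R,\mathfrak K(V))=0$ for $n>0$, and the trace gives $HH_0(R,\mathfrak K(V))\cong V$.*

*Proof. Step 1: transfer to $\Lambda$.* Let $D$ be the algebra of bounded real sequences, viewed as diagonal matrices. Let $\Lambda'$ be the algebra of matrices generated by $D$ and the $f_*$ for $f\in\Pi$. In $\Lambda'$ we have
$$d\,f_*=f_*\,(d\circ f).\tag{6}$$

Let $X=\ell^\infty(s)=s(\ell^\infty)$ be the space of complex matrices whose columns form a bounded sequence in $s$. It is an $(R,\Lambda')$-bimodule. Let $Y=\mathfrak K(V)=s(s(V))$, which is a $(\Lambda',R)$-bimodule.

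The space $s(V)$ is nuclear Fréchet, so $s(V)\hat\otimes\ell^\infty=\ell^\infty(s(V))$. By Lemma 4.1, matrix multiplication identifies $Y\otimes_R^{\mathbf L}X$ with
$$N=\{(a_{ji}):\ a_{ji}\in V,\ \ \textstyle\sup_i\rho(a_{ji})\text{ is rapidly decreasing in }j\text{ for all }\rho\}.$$

Since $s=s_{\mathbb R}\oplus is_{\mathbb R}$, Proposition 4.2 gives a quasi-isomorphism of $R$-bimodules
$$X\otimes^{\mathbf L}_\Lambda Y\to W:=s\hat\otimes_{\mathbb R}s(V).$$
It factors through $X\otimes^{\mathbf L}_{\Lambda'}Y$. By (3) and its naturality, we conclude:

* **(a)** $HH_*(\Lambda,N)\cong HH_*(R,W)$.
* **(b)** The map $HH_*(\Lambda,N)\to HH_*(\Lambda',N)$ is injective.

The bimodule $\mathfrak K(V)=s\hat\otimes_{\mathbb C}s(V)$ is a direct summand of $W$, namely an eigenspace of the involution $i\otimes i$. Also ${\rm tr}(xy)={\rm tr}(yx)$ for $x\in X$ and $y\in Y$. By (a), it therefore suffices to show that the trace is a quasi-isomorphism $HH(\Lambda,N)\to V$.

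*Step 2: the diagonal part.* The Hochschild complex $C_\bullet(\Lambda,N)$ has in degree $p$ one copy of $N$ for each $(f_1,\dots,f_p)\in\Pi^p$. Put $f=f_1\circ\cdots\circ f_p$. Map this copy onto $s(V)$ by
$$a\mapsto(a_{j,f(j)})_j,$$
the diagonal of $af_*$. Call the kernel $N_f$.

For $g,g'\in\Pi$, the diagonal of $g'_*ag_*$ is obtained by applying $g'_*$ to the diagonal of $ag_*g'_*$. So these maps define a surjective chain map from $C_\bullet(\Lambda,N)$ to the bar complex computing ${\rm Tor}^\Lambda_*(\mathbb Q,s(V))$. Let $C'_\bullet$ be its kernel.

The trivial right module $\mathbb Q$ is $c\Lambda$, where $c\in\Pi$ is a constant map. It is therefore projective. So the bar complex has homology $c_*s(V)=V$ in degree zero only, and the resulting map $HH_0(\Lambda,N)\to V$ is the trace.

It remains to show that $H_*(C')\to HH_*(\Lambda,N)$ is zero. By (b), it is enough to show that $C'_\bullet\to C_\bullet(\Lambda',N)$ factors through an acyclic complex.

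*Step 3: the off-diagonal part.* Make $N_f$ a $D$-bimodule by
$$(d\cdot a\cdot d')_{ji}=d_{f(j)}\,a_{ji}\,d'_i.$$
Let $t=(1/i)_i\in D$. The operator $a\mapsto t\cdot a-a\cdot t$ multiplies entry $(j,i)$ by $1/f(j)-1/i$. For $i\ne f(j)$,
$$\Big|\frac1{f(j)}-\frac1i\Big|\ge\frac1{f(j)(f(j)+1)}.$$
Since $f$ grows at most polynomially, this operator is an automorphism of the bimodule $N_f$. It induces zero on Hochschild homology, because $t$ is central in $D$. Hence
$$HH_*(D,N_f)=0.\tag{7}$$

Define a bisimplicial vector space by
$$G_{p,q}=\bigoplus_{f_1,\dots,f_p}N_{f_1\cdots f_p}\otimes D^{\otimes q}.$$
In the $q$-direction use the Hochschild operators. In the $p$-direction, degeneracies insert identity maps and inner faces compose adjacent maps. Writing $\mathbf d=d_1\otimes\cdots\otimes d_q$, the outer faces are
$$\partial_0(a;f_1,\dots,f_p;\mathbf d)=(af_{1*};f_2,\dots,f_p;\mathbf d\circ f_1),$$
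$$\partial_p(a;f_1,\dots,f_p;\mathbf d)=(f_{p*}a;f_1,\dots,f_{p-1};\mathbf d),$$
where $\mathbf d\circ f_1$ is formed factor by factor. The two directions commute by (6). By (7) and the Eilenberg–Zilber theorem, the diagonal of $G$ is acyclic.

Map $C'_p$ to $G_{p,p}$ by taking all $d_k=1$. Map $G_{p,p}$ to $C_p(\Lambda',N)$ by sending $(a;f_1,\dots,f_p;\mathbf d)$ to
$$a\otimes d_1f_{1*}\otimes(d_2\circ f_1)f_{2*}\otimes\cdots\otimes(d_p\circ f_1\cdots f_{p-1})f_{p*}.$$
Both maps commute with all faces; for the second map this is (6) again. Their composite is the canonical map $C'_\bullet\to C_\bullet(\Lambda',N)$. This is the required factorization. ∎

### 4.4. End of the proof

Let $L$ be a unital nuclear Fréchet algebra and $A=\mathfrak K(L)$. Then $\mathfrak K\subset A$. Every finite family in $A$ factors as $a_i=b_i\delta^2$, and both $\delta$ and $\delta^2$ have zero left annihilator. So $A$ is H-unital by (Q3).

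The bar resolution of $L$ has a continuous contraction. Hence the $A$-bimodules $P_q=\mathfrak K(L^{\hat\otimes(q+2)})$ form a resolution of $A$. The generalized trace
$$m\otimes a^1\otimes\cdots\otimes a^p\mapsto\sum_{i_0,\dots,i_p}m_{i_0i_1}\otimes a^1_{i_1i_2}\otimes\cdots\otimes a^p_{i_pi_0}$$
gives a map of double complexes
$$P_q\otimes A^{\otimes p}\to L^{\hat\otimes(q+2)}\hat\otimes L^{\hat\otimes p}.\tag{8}$$

Fix $q$ and take homology in the $p$-direction. On the right, the standard contraction gives $L^{\hat\otimes(q+1)}$ in degree zero and nothing else. The identification is
$$l_0\otimes\cdots\otimes l_{q+1}\mapsto l_1\otimes\cdots\otimes l_{q+1}l_0.$$

On the left we get $HH_*(A^+,P_q)$. Put $N_q=\mathfrak K(L^{\hat\otimes(q+1)})$. By Lemma 4.1,
$$P_q\simeq A\otimes^{\mathbf L}_RN_q,\qquad N_q\simeq\mathfrak K(L^{\hat\otimes q})\otimes^{\mathbf L}_RA.$$
By H-unitality, $N_q\otimes^{\mathbf L}_{A^+}A\simeq N_q$. So (3) and Proposition 4.3 give
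$$HH(A^+,P_q)\simeq HH(R,N_q)\simeq L^{\hat\otimes(q+1)}.$$
In degree zero this sends $a\otimes n$ to ${\rm tr}(na)$, which is the map induced by (8). Hence (8) is a quasi-isomorphism on total complexes.

Now take homology in the $q$-direction instead. We find that the trace
$$(A^{\otimes(\bullet+1)},b)\to(L^{\hat\otimes(\bullet+1)},b)$$
is a quasi-isomorphism. The trace also commutes with $b'$ and with the cyclic operators. Both $b'$-complexes are acyclic, since $A$ is H-unital and $L$ is unital. So the trace is a quasi-isomorphism of mixed complexes, and it induces isomorphisms on $HH$, $HC$, $HN$ and $HP$. ∎

## 5. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** Use Theorem B to replace the bottom row of the square in Theorem A by $HN^{\rm top}(L)\to HP^{\rm top}(L)$. The trace factors through the continuous complexes of $L\hat\otimes\mathfrak K$ and is natural in $L$. So the resulting vertical maps are the Chern characters of [CT, §4.2] followed by the trace. ∎

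**Proof of Corollary D.** *The algebra $\mathfrak K$.* By Theorem A and (Q4),
$$K_0^{\rm top}(\mathbb C)=K_0(\mathfrak K),\qquad K_1^{\rm top}(\mathbb C)=K_0(\mathfrak K(0,1)),$$
where $\mathfrak K(0,1)$ is the smooth suspension. These algebras are dense and holomorphically closed in the compact operators and in their C*-suspension, respectively. So the two groups are $\mathbb Z$ and $0$.

The Bott map $K^{\rm top}_n\to K^{\rm top}_{n-2}$ is built from stability and from the boundary maps of the cone and Toeplitz extensions. The same map is defined for $HP(-\hat\otimes\mathfrak K)$, which is excisive, stable and diffeotopy invariant by §3. The Chern character commutes with these maps. It is nonzero on $[e_{11}]$ in degree $0$, hence nonzero on the generator of $K^{\rm top}_{2k}(\mathbb C)$ for every $k\ge0$.

The group $HC^{\rm top}_n(\mathbb C)$ is $\mathbb C$ for even $n\ge0$ and zero otherwise. For $k\ge1$, the map $HP^{\rm top}_{2k}(\mathbb C)\to HC^{\rm top}_{2k-2}(\mathbb C)$ is an isomorphism. So for $k\ge1$ Theorem C gives an exact sequence
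$$0\to K_{2k}(\mathfrak K)\to\mathbb Z\to\mathbb C\to K_{2k-1}(\mathfrak K)\to0$$
whose middle map is injective. For $n\le0$ we have $K_n(\mathfrak K)=K_n^{\rm top}(\mathbb C)$. This proves the formula for $\mathfrak K$.

*The map $K_n(\mathfrak K)\to K_n(\mathcal S)$ is surjective.* Any class in $K_n(\mathcal S)$ comes from a subalgebra generated by finitely many operators $a_1,\dots,a_d$. Choose a positive injective $c_0\in\mathcal S$ and put
$$c=c_0+\sum_k(|a_k|+|a_k^*|).$$
Let $(\xi_i)$ be an orthonormal eigenbasis of $c$, with decreasing eigenvalues $\lambda_i$. Since $c\in\mathcal S$, the sequence $\lambda$ is rapidly decreasing. By polar decomposition and the Cauchy–Schwarz inequality,
$$|(a_k\xi_j,\xi_i)|^2\le(|a_k|\xi_j,\xi_j)\,(|a_k^*|\xi_i,\xi_i)\le\lambda_i\lambda_j.$$
Thus all the $a_k$ lie in $u\mathfrak Ku^*$ for a single unitary $u$.

Since $\mathcal S=\mathcal S^2$, (Q3) shows that $K_n(\mathcal S)$ embeds in $K_n(\mathcal S\rtimes\mathcal B(\ell^2))$. Conjugation by $u$ is inner on the latter ring, so it acts trivially on $K_n(\mathcal S)$. Hence the class comes from $K_n(\mathfrak K)$.

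*The map is injective.* By [CT, Theorems 6.2.1 and 6.4.1], $KD_n(\mathcal L_1)$ vanishes for odd $n$, and $KD_0(\mathcal L_1)=\mathbb Z[e_{11}]$. By naturality of Bott periodicity, $KD(\mathfrak K)\to KD(\mathcal L_1)$ is an equivalence.

The trace $a_0\otimes\cdots\otimes a_p\mapsto{\rm Tr}(a_0\cdots a_p)$ extends from $\mathfrak K$ to $\mathcal L_1$. So the equivalence of Theorem C factors as
$$K(\mathfrak K)\to K(\mathcal S)\to K(\mathcal L_1)\to KD(\mathcal L_1)\times_{HP^{\rm top}(\mathbb C)}HN^{\rm top}(\mathbb C).$$
Hence the first map is injective on homotopy groups. ∎

## 6. Theorem A fails without metrizability

Let $L=\mathbb C[t]$ with the finest locally convex topology, so that $L\hat\otimes\mathfrak K=\mathfrak K[t]$. Suppose the sequence of Theorem A extended naturally to $L$. Let $x\in K_1(\mathfrak K[t])$ be the image of $te_{11}\in HC_0(\mathfrak K[t])$.

The map $HC_0(\mathfrak K)=\mathbb Ce_{11}\to K_1(\mathfrak K)$ is onto. So the specializations of $x$ at the points $z\in\mathbb C$ would exhaust $K_1(\mathfrak K)$. Their Fredholm determinants would then take every value in $\mathbb C^\times$.

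On the other hand, represent $x$ by an invertible matrix $1+a(t)$ with $a(t)$ polynomial over $\mathfrak K$. The entire function $\det(1+a(z))$ has no zeros. For every $0<p\le1$ it satisfies
$$\log|\det(1+a(z))|\le C_p\|a(z)\|_p^p=O(|z|^{p\deg a}).$$
It therefore has order zero, and by Hadamard's theorem it is constant. This is a contradiction.

The same computation shows that the determinant on $K_1(\mathfrak K)$ is invariant under polynomial homotopy, although $K_1^{\rm top}(\mathbb C)=0$. So the method of [CT], which identifies polynomial homotopy K-theory with topological K-theory, does not extend to $\mathfrak K$.
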